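# Universal Graphical Gaussian Process Approximations for Highly Multivariate Spatial Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Graphical Gaussian processes make highly multivariate spatial models parsimonious by positing a sparse conditional independence graph. The error incurred when no such graph exists has been an open question. We show that sparsity need not be assumed. For every nonsingular Gaussian distribution on $N$ variables, there is a graphical model with $O(k^2N/\epsilon^2)$ edges that reproduces every $k$-dimensional marginal covariance matrix to relative error $\epsilon$. Its Kullback–Leibler divergence from the truth exceeds that of the best Vecchia approximation with $k-1$ parents, over all orderings, by at most $\epsilon/2$ per variable. The number of edges does not depend on the condition number, and its order in $N$ and $\epsilon$ is optimal. For $q$ spatial processes, we obtain graphical Gaussian processes with a number of edges linear in $q$, exact marginal processes, and uniformly small bias in all cross-covariances, including those of excluded edges. In contrast, covariance selection on decomposable graphs can require order $q^2$ edges to attain a fixed accuracy.

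## 1. Introduction

A multivariate Gaussian process (GP) $w(\cdot)=(w_1(\cdot),\ldots,w_q(\cdot))^{\mathrm T}$ with mean zero is determined by its cross-covariance function $C=(C_{ij})$. Standard families give each pair of variables its own parameters (Genton & Kleiber, 2015), which is unmanageable when $q$ is large.

Dey et al. (2022) addressed this with *graphical Gaussian processes* (GGPs). Given $C$ and a graph on the variables, they use the covariance selection of Dempster (1972) to keep the marginal processes and the cross-covariances along edges, and they impose conditional independence elsewhere. Other graph-based constructions have followed (Chen et al., 2026; Dey et al., 2026; Peruzzi, 2026).

The true process will seldom have a sparse graph. Dey et al. (2022) find bias in the cross-covariances of some excluded edges, and their supplement leaves open the problem of bounding it. The basic question about graphical dimension reduction is therefore this: how many edges are needed to approximate an *arbitrary* Gaussian model?

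Existing guarantees need structure. Rue & Tjelmeland (2002) found numerically that Markov random fields with small neighbourhoods reproduce many correlation functions. Theory is available for covariances arising from elliptic equations (Lindgren et al., 2011; Schäfer et al., 2021). Echave-Sustaeta Rodríguez et al. (2026) obtain graphs of linear size under total positivity. Johnson et al. (2012) analyse greedy edge selection for a sparse truth, and Ferrando et al. (2026) report good empirical accuracy from repeatedly adding the worst approximated entry.

For general covariances, the closest result is the lemma of Johnson & Lindenstrauss (1984); see also Alon & Klartag (2017). Random projection preserves low-dimensional margins using order $\log N$ factors. The resulting distribution is singular, however, so its divergence from the truth is infinite. Vecchia and nearest-neighbour approximations (Vecchia, 1988; Datta et al., 2016) target the divergence, but carry no general guarantee for the margins.

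Our main result is that one sparse graphical model achieves both aims for every covariance matrix, with an average degree that does not depend on the dimension. The error is relative, so very small variances, such as those of increments and kriging errors at closely spaced sites, are reproduced as well. Section 2 gives this result and its construction. Section 3 applies it to spatial processes and proves lower bounds. Section 4 treats computation, maximum degree and estimation. All proofs are in the Supplementary Materials.

## 2. Method

### 2.1. Universality of sparse graphical models

Write $X\preceq Y$ if $Y-X$ is positive semidefinite, and $X_A$ for the principal submatrix indexed by $A$. A positive definite (p.d.) matrix $M$ *conforms* to a graph $G$ if $(M^{-1})_{ij}=0$ for all distinct non-adjacent $i,j$.

The covariance selection $\Sigma^G$ of a p.d. matrix $\Sigma$ maximizes the determinant among p.d. matrices that agree with $\Sigma$ on the diagonal and on the edges of $G$. It is the only such matrix conforming to $G$ (Dempster, 1972). For $N\times N$ matrices, let

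$$
\mathrm{KL}(\Sigma\|M)=\tfrac12\{\operatorname{tr}(M^{-1}\Sigma)-N-\log\det(M^{-1}\Sigma)\}.
$$

Let $\kappa_k(\Sigma)$ be the minimum of $\mathrm{KL}(\Sigma\|M)$ over Gaussian directed acyclic graphical models $M$ with at most $k-1$ parents per vertex. This is the error of the best Vecchia approximation over all orderings and all conditioning sets of that size.

**Theorem 1.** *Let $\Sigma$ be any $N\times N$ p.d. matrix and $G_0$ any graph on its indices, possibly without edges. Let $k\ge2$ and $0<\epsilon\le1/2$. By adding at most $45k^2N/\epsilon^2$ edges to $G_0$, one can obtain a graph $G$ and a p.d. matrix $M$ conforming to $G$ such that:*

*(a) $M$ equals $\Sigma$ on the diagonal and on the edges of $G_0$;*

*(b) $(1-\epsilon)\Sigma_A\preceq M_A\preceq(1+\epsilon)\Sigma_A$ for every set $A$ of at most $k$ indices;*

*(c) $\mathrm{KL}(\Sigma\|M)\le\min\{\mathrm{KL}(\Sigma\|\Sigma^{G_0}),\ \kappa_k(\Sigma)+\epsilon N/2\}$.*

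The indices may be variables, locations or variable-location pairs, and no stationarity, smoothness or decay is required. The role of $G_0$ is that any posited graph, however badly misspecified, can be repaired with a linear number of extra edges.

**Corollary 1.** *Predict any one coordinate from any $k-1$ others, using the kriging weights computed under $M$. Under $\Sigma$, the mean squared error is at most $(1-\epsilon^2)^{-1}$ times the optimal one. The kriging variance reported by $M$ is within a factor $1\pm\epsilon$ of the optimal one.*

### 2.2. Covariance selection with tolerances

Theorem 1 follows from a statement about linear combinations $v^{\mathrm T}x$, whose coefficient vectors $v$ we call *contrasts*.

Let $\Sigma$ be positive semidefinite. Let $\mathcal S$ be a linear space of symmetric matrices, describing what is to be preserved exactly. Call $M\succeq0$ *admissible* if $\operatorname{tr}\{A(M-\Sigma)\}=0$ for all $A\in\mathcal S$. Let $\mathcal U$ be a compact set that spans $\mathbb R^N$ and satisfies $v^{\mathrm T}\Sigma v\le1$ for all $v\in\mathcal U$. Put

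$$
\operatorname{err}(M)=\max_{v\in\mathcal U}|v^{\mathrm T}(M-\Sigma)v|.
$$

**Theorem 2.** *Suppose that some admissible matrix is p.d., and let $0<\epsilon\le1/2$. There is an admissible p.d. matrix $M$ with $\operatorname{err}(M)\le\epsilon$ and*

$$
M^{-1}=A+\sum_{a=1}^m\beta_av_av_a^{\mathrm T},\qquad A\in\mathcal S,\quad v_a\in\mathcal U,\quad m\le 90N/\epsilon^2. \tag{1}
$$

*The coefficients $\beta_a$ may have either sign, and they satisfy*

$$
\operatorname{tr}(M^{-1}\Sigma)+\frac{\epsilon}{2}\sum_{a=1}^m|\beta_a|\le N. \tag{2}
$$

The construction maintains a finite list of pairs $(v_a,\tau_a)$ with tolerances $\tau_a>0$. The *region* of the list is the set of admissible $M$ with $|v_a^{\mathrm T}(M-\Sigma)v_a|\le\tau_a$ for all $a$. Its *centre* is the member with the largest determinant.

1. Start from the list of at most $4(N+1)$ pairs supplied by Lemma S2. Set $t=2^J\epsilon$, with the integer $J$ chosen so that $1/2<t\le1$.
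2. While the centre has error greater than $t$ on some $v\in\mathcal U$, append $(v,t/2)$ and recompute the centre.
3. If $t>\epsilon$, halve $t$ and return to Step 2. Otherwise output the centre.

Each addition lowers the log-determinant by at least $t^2/32$. The difficulty is that the total decrease could be arbitrarily large when $\Sigma$ is nearly singular. The tolerances prevent this. A mixture of $\Sigma$ with one quarter of the previous stage's centre stays feasible throughout a stage, so that stage can lower the log-determinant by at most $N\log4$. The starting list provides a similar bound for the first stage.

Several ingredients have precedents. Determinant maximization over a box is dual to the graphical lasso (Banerjee et al., 2008), and Davis et al. (2007) use log-determinant projections onto constraints on contrasts. Counting steps through the Pythagorean inequality of Csiszár (1975) follows totally corrective boosting (Warmuth et al., 2006). A halving analysis is used for enclosing ellipsoids by Kumar & Yıldırım (2005). Our starting list applies the theorem of Batson et al. (2012) to the contact points of an extremal ellipsoid, an idea used by Srivastava (2012).

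## 3. Highly multivariate graphical Gaussian processes

### 3.1. Stitching an arbitrary cross-covariance

A multivariate GP on a domain $\mathcal D$ is a GGP$(\mathcal G)$ if any two component processes that are non-adjacent in $\mathcal G$ are conditionally independent given all the others.

Let $C$ be any $q\times q$ cross-covariance with $\sigma_i^2(s)=C_{ii}(s,s)>0$. Fix a reference set $\mathcal L$ of $n$ locations on which $\Sigma=C(\mathcal L,\mathcal L)$ is p.d., and put $N=nq$. Let $a_i(s)=C_{ii}(\mathcal L,\mathcal L)^{-1}C_{ii}(\mathcal L,s)$ be the univariate kriging weights.

Given a p.d. matrix $M$ with the same $n\times n$ diagonal blocks as $\Sigma$, the *stitched process* of Dey et al. (2022) is

$$
\tilde w(\mathcal L)\sim N(0,M),\qquad \tilde w_i(s)=a_i(s)^{\mathrm T}\tilde w_i(\mathcal L)+z_i(s). \tag{3}
$$

Here $z_i$ has the law of the kriging residual of $w_i$. The $z_i$ are independent of each other and of $\tilde w(\mathcal L)$. We measure the resolution of $\mathcal L$ by $\eta^2=\sup_{i,s}\operatorname{var}\{z_i(s)\}/\sigma_i^2(s)$, which depends only on the marginal processes.

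**Theorem 3.** *Let $\mathcal G_0$ be any graph on the $q$ variables, $k\ge2$ and $0<\epsilon\le1/2$. By adding at most $45k^2nq/\epsilon^2$ edges to $\mathcal G_0$, one can obtain a graph $\mathcal G$ and a stitched GGP$(\mathcal G)$ whose cross-covariance $\tilde C$ satisfies:*

*(a) $\tilde C_{ii}=C_{ii}$ on $\mathcal D\times\mathcal D$ for all $i$, and $\tilde C_{ij}=C_{ij}$ on $\mathcal L\times\mathcal L$ for the edges of $\mathcal G_0$;*

*(b) $|\tilde C_{ij}(s,s')-C_{ij}(s,s')|\le2(\epsilon+\eta)\sigma_i(s)\sigma_j(s')$ for all $i,j$ and all $s,s'\in\mathcal D$;*

*(c) $M=\tilde C(\mathcal L,\mathcal L)$ satisfies Theorem 1(b), and $\mathrm{KL}(\Sigma\|M)\le\kappa_k(\Sigma)+\epsilon N/2$.*

Suppose the marginals are Matérn, with decay and smoothness parameters in a compact subset of $(0,\infty)^2$, and $\mathcal D$ is bounded. Then $\eta\le\epsilon$ holds for some $n$ that does not depend on $q$. Thus $O(q)$ edges give uniformly small bias, whatever the cross-dependence. The proof also bounds the number of added edges between variable-location pairs by $45k^2nq/\epsilon^2$, which is linear in both $n$ and $q$.

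### 3.2. Stationary processes

For stationary processes on $\mathbb R^d$ no reference set is needed. Suppose $C$ has a spectral density matrix $F(\omega)$ that is p.d. almost everywhere. Let $R(\omega)$ be the coherence matrix, obtained by scaling $F(\omega)$ to have unit diagonal. Covariance selection at each frequency gives $R^{\mathcal G}(\omega)$ and the optimal GGP of Dey et al. (2022, Theorem 1), whose cross-covariance we denote by $C^{\mathcal G}$.

**Theorem 4.** *(a) Let $\mu$ be a probability density on $\mathbb R^d$ for which*

$$
\mathcal I=-\frac1q\int\log\det R(\omega)\,\mu(\omega)\,d\omega
$$

*is finite. For every $m\ge1$, any graph can be enlarged by at most $m$ edges to a graph $\mathcal G$ with*

$$
\max_{i,j}\int|R^{\mathcal G}_{ij}(\omega)-R_{ij}(\omega)|^2\mu(\omega)\,d\omega\le\frac{q\,\mathcal I}{m}.
$$

*(b) Let $g_i=F_{ii}/\sigma_i^2$ and $\Lambda=\int\max_ig_i$. For $0<\epsilon<1$, let $C_\epsilon$ be $C$ with its off-diagonal entries multiplied by $1-\epsilon$. Any graph can be enlarged by at most $\lceil\Lambda q\epsilon^{-2}\log(1/\epsilon)\rceil$ edges to a graph $\mathcal G$ with*

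$$
\sup_{h\in\mathbb R^d}|(C_\epsilon^{\mathcal G})_{ij}(h)-C_{ij}(h)|\le2\epsilon\,\sigma_i\sigma_j\quad\text{for all }i,j.
$$

Part (a) bounds the bias on excluded edges for unmodified covariance selection. If the eigenvalues of $R(\omega)$ are at least $\delta$, then $\mathcal I\le\log(1/\delta)$. Part (b) needs no such condition and still preserves the marginal processes exactly. For Matérn marginals with parameters in a compact set, $\Lambda$ is bounded independently of $q$.

### 3.3. Optimality of the rate

The next bound applies to all Gaussian graphical models, however they are constructed.

**Theorem 5.** *There are absolute constants $c,\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and $q\ge\epsilon^{-4}$, there is a $q\times q$ correlation matrix $R$, with eigenvalues in $[1/2,3/2]$, such that no p.d. matrix $M$ with $\max_{i,j}|M_{ij}-R_{ij}|\le\epsilon$ conforms to a graph with fewer than $cq/\epsilon^2$ edges.*

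For a correlation matrix, Theorem 1(b) implies entrywise error at most $\epsilon$. The order $N/\epsilon^2$ in Theorem 1 is therefore optimal for every fixed $k$. The separable cross-covariance $C(h)=R\rho(h)$, with $\rho$ a Matérn correlation, shows that the order $q/m$ in Theorem 4(a) is optimal too.

### 3.4. Decomposable variable graphs

Decomposable graphs are attractive because the likelihood factorizes over their cliques. Covariance selection on them has no universality property.

**Theorem 6.** *There are absolute constants $c,\eta_0>0$ such that, for all large even $q$, some $q\times q$ matrix $\Sigma$ with eigenvalues in $[2/3,2]$ has the following property. If $M$ conforms to a graph $G$ and*

$$
\operatorname{tr}(M^{-1}\Sigma)\le q,\qquad\max_{i,j}|M_{ij}-\Sigma_{ij}|\le\eta_0,
$$

*then $G$ has treewidth at least $cq$. In particular, if $G$ is decomposable, it has a clique of more than $cq$ vertices.*

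The trace condition holds for every covariance selection, and by (2) for the models of Section 2. For $C(h)=\Sigma\rho(h)$, stitching by covariance selection on $G$ gives $\Sigma^G\otimes\rho(\mathcal L,\mathcal L)$ on the reference set. So even for a separable Matérn model, an accurate decomposable GGP built in this way can need order $q^2$ edges and a clique comparable in size to the full model.

## 4. Extensions

### 4.1. Factor models and scalable prediction

Theorem 6 rules out computation clique by clique, and the sparse precision matrix in (1) may be too ill-conditioned for iterative solvers. A few latent factors remove this obstacle. The result has the form of a sparse component plus a low-rank component, in the spirit of Sang & Huang (2012).

**Proposition 1.** *In Theorem 3, let $\mathcal G_0$ have no edges. Suppose $\Sigma\succeq\delta B$, where $B$ is the block-diagonal part of $\Sigma$ and $0<\delta\le1$. If $q\ge q_0(k,\delta,\epsilon)$, there is a matrix $\bar M=\bar K^{-1}+\Gamma\Gamma^{\mathrm T}$ such that:*

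*(a) $\bar K$ has the same off-diagonal blocks as $M^{-1}$, and $\Gamma$ has $r=O\{(n+\log q)/\epsilon^2\}$ columns;*

*(b) $\gamma\Delta\preceq\bar K\preceq2\Delta$ for a block-diagonal p.d. matrix $\Delta$, where $\gamma=\delta\epsilon^2/(4k)$;*

*(c) the process stitched from $\bar M$ has exact marginals and satisfies Theorem 3(b) with $3\epsilon+2\eta$ in place of $2(\epsilon+\eta)$;*

*(d) $\mathrm{KL}(\Sigma\|\bar M)\le\kappa_k(\Sigma)+3\epsilon N/2$.*

Fix $n,k,\delta$ and $\epsilon$. By (b), conjugate gradients preconditioned by $\Delta$ solves a system in $\bar K$, or in any principal submatrix of it, in $O(q)$ flops per digit of accuracy. By the Schur complement and Woodbury formulae, cokriging from any pattern of observed entries on $\mathcal L$ takes $O(r)$ such solves and $O(Nr^2)$ further flops. Once the model has been built, prediction is therefore nearly linear in $q$.

### 4.2. Graphs of bounded degree

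Theorem 1 bounds the average degree. If only entrywise accuracy is required, the maximum degree can be bounded as well.

**Proposition 2.** *For every correlation matrix $R$ and $0<\epsilon\le1/2$, there is a p.d. matrix $M$ with $\max_{i,j}|M_{ij}-R_{ij}|\le8\epsilon$ that conforms to a graph of maximum degree $O(\epsilon^{-8})$.*

This construction is nearly singular and carries no Kullback–Leibler guarantee.

### 4.3. Graph estimation

Theorem 2 permits a singular input, so it applies to a sample covariance matrix based on very few replicates.

**Proposition 3.** *Let $\Sigma$ be any $N\times N$ p.d. matrix with $N\ge2$, and let $k$ and $\epsilon$ be as in Theorem 1. Suppose we observe $T\ge c\,k\epsilon^{-2}\log N$ independent draws from $N(0,\Sigma)$, where $c$ is a sufficiently large absolute constant. There is an estimator $\hat M$, conforming to a graph with at most $45k^2N/\epsilon^2$ edges, such that with probability at least $1-1/N$,*

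$$
(1-2\epsilon)\Sigma_A\preceq\hat M_A\preceq(1+2\epsilon)\Sigma_A\quad(|A|\le k),\qquad\mathrm{KL}(\Sigma\|\hat M)\le\kappa_k(\Sigma)+\epsilon N.
$$

## 5. Discussion

Sparse graphical models can be justified as approximations without believing the conditional independences they encode. In the worst case, the attainable error in low-dimensional margins decreases as the inverse square root of the average degree. By the same token, a good fit to low-dimensional margins is not by itself evidence that the true graph is sparse.

The results have limits. The constants are worst-case values, and we have not studied the construction numerically. The selected edges need not join nearby locations. The divergence bound is relative to the best Vecchia approximation and does not say that the divergence is small. We do not give nearly linear algorithms for selecting the graph or evaluating the determinant.

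Two questions remain open. One is whether Theorem 1 can hold with exact agreement on the added edges. The other is whether it can hold for a sparse directed acyclic graph, which would give a closed-form likelihood.

---

# Supplementary Materials

## S1. Proofs for Section 2

We first work in the setting of Theorem 2. Mixing $\Sigma$ with a small multiple of an admissible p.d. matrix shows that every region contains a p.d. matrix. A bounded region is compact and convex, so it has a unique centre, which is p.d. Let $\psi(x)=x-1-\log x$.

**Lemma S1.** *Let $M$ be the centre of a bounded region with list $\{(v_a,\tau_a)\}$.*

*(a) $M^{-1}=A+\sum_a\beta_av_av_a^{\mathrm T}$ with $A\in\mathcal S$, and $\operatorname{tr}(M^{-1}\Sigma)+\sum_a\tau_a|\beta_a|=N$.*

*(b) For every p.d. $M'$ in the region and every $v\ne0$,*

$$
\log\det M-\log\det M'\ge\psi\left(v^{\mathrm T}M'v/v^{\mathrm T}Mv\right).
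$$

*Proof.* The constraints are affine, so the Karush–Kuhn–Tucker conditions hold. They give the stated form of $M^{-1}$, together with $\beta_av_a^{\mathrm T}(M-\Sigma)v_a=\tau_a|\beta_a|$. Since $M$ is admissible, $\operatorname{tr}\{M^{-1}(M-\Sigma)\}=\sum_a\tau_a|\beta_a|$. This proves (a).

Let $\lambda_1,\ldots,\lambda_N$ be the eigenvalues of $M^{-1}M'$. Optimality of $M$ gives $\sum_i(\lambda_i-1)\le0$, so

$$
\log\det M-\log\det M'=-\sum_i\log\lambda_i\ge\sum_i\psi(\lambda_i).
$$

The ratio in (b) lies between the smallest and largest $\lambda_i$, and $\psi$ is convex and non-negative. This proves (b). ∎

We use Theorem 3.1 of Batson et al. (2012), with their parameter $d=4$. For any finite family of vectors $x_a\in\mathbb R^p$, there are weights $s_a\ge0$, at most $4p$ of them non-zero, such that

$$
\sum_ax_ax_a^{\mathrm T}\preceq\sum_as_ax_ax_a^{\mathrm T}\preceq9\sum_ax_ax_a^{\mathrm T}. \tag{S1}
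$$

**Lemma S2.** *There are an admissible p.d. matrix $M_*$ with $\operatorname{err}(M_*)\le2$, and a list of at most $4(N+1)$ pairs $(v,1)$ with $v\in\mathcal U$, such that the region of the list is bounded and each of its members satisfies $\det M\le17^N\det M_*$.*

*Proof.* Choose a basis of $\mathbb R^N$ in $\mathcal U$. The matrices $M\succeq0$ with error at most $1$ on this basis form a bounded set, so their quadratic forms are equicontinuous on $\mathcal U$. Hence there is a finite set $\mathcal U_0\subset\mathcal U$, containing the basis, such that error at most $1$ on $\mathcal U_0$ implies $\operatorname{err}(M)\le2$.

Let $M_*$ be the centre of the list $\{(v,1):v\in\mathcal U_0\}$, and write $M_*^{-1}=A+\sum_a\beta_av_av_a^{\mathrm T}$. Put $c_a=v_a^{\mathrm T}\Sigma v_a\in[0,1]$ and $P=\{a:\beta_a>0\}$. Lemma S1(a) gives $\sum_a|\beta_a|\le N$ and

$$
\operatorname{tr}(A\Sigma)=N-\sum_a(|\beta_a|+\beta_ac_a)\le N-\sum_{a\in P}\beta_a(1+c_a). \tag{S2}
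$$

Apply (S1) to the vectors $\beta_a^{1/2}(v_a^{\mathrm T},1)^{\mathrm T}\in\mathbb R^{N+1}$ for $a\in P$, and put $\tilde\beta_a=s_a\beta_a$. The two diagonal blocks of (S1) give

$$
\sum_P\tilde\beta_av_av_a^{\mathrm T}\succeq\sum_P\beta_av_av_a^{\mathrm T},\qquad\sum_P\tilde\beta_a(1+c_a)\le9\sum_P\beta_a(1+c_a).
$$

In particular, $M_*^{-1}\preceq A+\sum_P\tilde\beta_av_av_a^{\mathrm T}$.

Take as the list the pairs $(v_a,1)$ with $\tilde\beta_a>0$. For $M$ in its region, admissibility and (S2) give

$$
\operatorname{tr}(M_*^{-1}M)\le\operatorname{tr}(A\Sigma)+\sum_P\tilde\beta_a(1+c_a)\le N+8\sum_P\beta_a(1+c_a)\le17N.
$$

So the region is bounded. The inequality of arithmetic and geometric means gives $\det(M_*^{-1}M)\le17^N$. ∎

*Proof of Theorem 2.* Run the construction of Section 2.2. Its stages have thresholds $t_j=2^{J-j}\epsilon$ for $j=0,\ldots,J$, and $J\ge1$ because $\epsilon\le1/2$.

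*Decrease at one addition.* Suppose $(v,t/2)$ is appended and the centre moves from $M$ to $M'$. Put $c=v^{\mathrm T}\Sigma v$, $b=v^{\mathrm T}Mv$ and $b'=v^{\mathrm T}M'v$. Then $|b-c|>t$ and $|b'-c|\le t/2$, with $c\le1$ and $t\le1$.

- If $b>c+t$, then $b'/b\le(c+t/2)/(c+t)\le1-t/4$.
- If $b<c-t$, then $b'/b\ge(c-t/2)/(c-t)\ge1+t/2$.

For $0\le x\le1/2$ we have $\psi(1-x)\ge x^2/2$ and $\psi(1+x)\ge x^2/3$. By Lemma S1(b), the log-determinant falls by at least $t^2/32$ in either case.

*Total decrease in one stage.* During the stage with threshold $t$, every tolerance in the list is at least $t/2$. Let $M^\circ$ be admissible and p.d., with $\operatorname{err}(M^\circ)\le e$ and $e\ge t/2$. Put $\theta=t/(2e)$. The matrix $(1-\theta)\Sigma+\theta M^\circ$ has error at most $t/2$, so it belongs to every region of this stage. It also dominates $\theta M^\circ$. Every centre $M$ of the stage therefore satisfies

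$$
\log\det M\ge\log\det M^\circ-N\log(1/\theta).
$$

In stage $0$, take $M^\circ=M_*$ and $e=2$, so that $\theta>1/8$. By Lemma S2, the decrease in this stage is at most $N\log136$. In a later stage, take $M^\circ$ to be the centre at which the stage begins, with $e=2t$. Then $\theta=1/4$, and the decrease is at most $N\log4$.

*Conclusion.* The construction terminates, and the number of additions is at most

$$
\frac{32N}{\epsilon^2}\left(4^{-J}\log136+\log4\sum_{l=0}^{J-1}4^{-l}\right)\le\frac{84N}{\epsilon^2},
$$

since the bracket is largest at $J=1$. The starting list has at most $8N\le2N/\epsilon^2$ members. The final centre has error at most $\epsilon$, and all tolerances are at least $\epsilon/2$. Lemma S1(a) now gives (1) and (2). ∎

*Proof of Theorem 1.* Let $\mathcal S$ consist of the symmetric matrices supported on the diagonal and the edges of $G_0$. Let $\mathcal U$ consist of the vectors with at most $k$ non-zero entries and $v^{\mathrm T}\Sigma v=1$. This set is compact and spans $\mathbb R^N$, and $\Sigma$ is itself admissible.

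Apply Theorem 2. Each $v_av_a^{\mathrm T}$ contributes at most $k^2/2$ edges, which gives the edge count. Admissibility is (a), and $\operatorname{err}(M)\le\epsilon$ is (b).

For (c), inequality (2) gives

$$
2\,\mathrm{KL}(\Sigma\|M)\le\log\det M-\log\det\Sigma. \tag{S3}
$$

By (a), $\det M\le\det\Sigma^{G_0}$. Since $\operatorname{tr}\{(\Sigma^{G_0})^{-1}\Sigma\}=N$, the right side of (S3) is at most $2\,\mathrm{KL}(\Sigma\|\Sigma^{G_0})$.

Next take any directed acyclic graph with parent sets $\mathrm{pa}(i)$ of size at most $k-1$. The smallest value of $2\,\mathrm{KL}$ among its models is $\sum_i\log\operatorname{var}_\Sigma(x_i\mid x_{\mathrm{pa}(i)})-\log\det\Sigma$. Each of these conditional variances is a minimum of the quadratic form over vectors supported on $\{i\}\cup\mathrm{pa}(i)$. The chain rule and (b) therefore give

$$
\log\det M\le\sum_i\log\operatorname{var}_M(x_i\mid x_{\mathrm{pa}(i)})\le\sum_i\log\operatorname{var}_\Sigma(x_i\mid x_{\mathrm{pa}(i)})+\epsilon N.
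$$

Minimizing over graphs yields

$$
\log\det M-\log\det\Sigma\le2\kappa_k(\Sigma)+\epsilon N. \tag{S4}
$$

Together with (S3), this proves (c). ∎

*Proof of Corollary 1.* Restrict both matrices to the coordinates involved, and let $e$ be the coordinate vector of the target. The kriging variance under $M$ is $\min\{v^{\mathrm T}Mv:e^{\mathrm T}v=1\}$, so Theorem 1(b) gives the second claim.

The minimizer is $M^{-1}e/(e^{\mathrm T}M^{-1}e)$. Put $X=M^{-1/2}\Sigma M^{-1/2}$ and $y=M^{-1/2}e$. The ratio of its true mean squared error to the optimal one is $(y^{\mathrm T}Xy)(y^{\mathrm T}X^{-1}y)/(y^{\mathrm T}y)^2$. The eigenvalues of $X^{-1}$ lie in $[1-\epsilon,1+\epsilon]$, so Kantorovich's inequality bounds this ratio by $(1-\epsilon^2)^{-1}$. ∎

## S2. Proofs for Section 3

*Proof of Theorem 3.* Let $u_i(s)\in\mathbb R^N$ equal $a_i(s)/\sigma_i(s)$ in block $i$ and zero elsewhere. Then $u_i(s)^{\mathrm T}\Sigma u_i(s)\le1$. Let $\mathcal U$ be the union of the set used for Theorem 1 and the closure of the set of vectors $v_\pm=\{u_i(s)\pm u_j(s')\}/2$. Let $\mathcal S$ consist of the symmetric matrices supported on the diagonal blocks and the blocks of edges of $\mathcal G_0$.

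Take $M$ from Theorem 2. Each contrast involves at most $k$ variables, so the non-zero off-diagonal blocks of $M^{-1}$ lie in a graph $\mathcal G$ of the stated size. (The count of edges between variable-location pairs stated after Theorem 3 refers to the $k$-sparse contrasts; each selected $v_\pm$ adds one further rank-one term.)

Observing the process $\tilde w_l$ in (3) is equivalent to observing $\tilde w_l(\mathcal L)$ and $z_l$. The residual processes are independent of each other and of $\tilde w(\mathcal L)$, so a zero block of $M^{-1}$ gives conditional independence of the corresponding processes. Thus $\tilde w$ is a GGP$(\mathcal G)$, as in Theorem 2 of Dey et al. (2022). Part (a) follows from admissibility, and (c) follows as in Theorem 1.

For (b), let $i\ne j$. Then $\tilde C_{ij}(s,s')/\{\sigma_i(s)\sigma_j(s')\}=u_i(s)^{\mathrm T}Mu_j(s')$, and

$$
|u_i(s)^{\mathrm T}(M-\Sigma)u_j(s')|=|v_+^{\mathrm T}(M-\Sigma)v_+-v_-^{\mathrm T}(M-\Sigma)v_-|\le2\epsilon.
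$$

The quantity $u_i(s)^{\mathrm T}\Sigma u_j(s')$ is the covariance between the kriging predictors of $w_i(s)/\sigma_i(s)$ and $w_j(s')/\sigma_j(s')$. Each predictor has variance at most $1$, and its error has standard deviation at most $\eta$. By the Cauchy–Schwarz inequality, this covariance is within $2\eta$ of the true correlation. ∎

*Proof of Theorem 4.* For Hermitian p.d. matrices, put $D(X\|Y)=\operatorname{tr}(Y^{-1}X-I)-\log\det(Y^{-1}X)$. This is the divergence between circular complex Gaussian laws, so it does not increase on passing to principal submatrices.

Let $\mathcal G'$ be $\mathcal G$ with one further edge $(i,j)$, and fix $\omega$. The matrices $R^{\mathcal G}$ and $R^{\mathcal G'}$ agree on the support of $(R^{\mathcal G})^{-1}$. Hence

$$
\log\det R^{\mathcal G}-\log\det R^{\mathcal G'}=D(R^{\mathcal G'}\|R^{\mathcal G})\ge D\left(R_{\{i,j\}}\,\middle\|\,R^{\mathcal G}_{\{i,j\}}\right)\ge|R_{ij}-R^{\mathcal G}_{ij}|^2.
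$$

For the last step, the divergence between $2\times2$ coherence matrices is the Bregman divergence of $-\log(1-|z|^2)$ in the off-diagonal entry $z$. This function remains convex after $|z|^2$ is subtracted.

Now add any pair that violates the bound in (a), and repeat. Each addition lowers $\int\mu\log\det R^{\mathcal G}$ by more than $q\mathcal I/m$. This integral stays in $[-q\mathcal I,0]$, because $\det R\le\det R^{\mathcal G}\le1$. So there are at most $m$ additions, which proves (a).

For (b), the coherence matrix of $C_\epsilon$ is $R_\epsilon=(1-\epsilon)R+\epsilon I$, for which $\mathcal I\le\log(1/\epsilon)$. Apply (a) with $\mu=\max_ig_i/\Lambda$ and the stated number of edges. Writing $E=R_\epsilon^{\mathcal G}-R_\epsilon$, we have

$$
\frac{|(C_\epsilon^{\mathcal G}-C_\epsilon)_{ij}(h)|}{\sigma_i\sigma_j}\le\int|E_{ij}|(g_ig_j)^{1/2}\le\left(\Lambda\int|E_{ij}|^2\mu\right)^{1/2}\le\epsilon.
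$$

Replacing $C_\epsilon$ by $C$ costs at most a further $\epsilon$. ∎

*Proof of Theorem 5.* We use two published results.

- The edges of a $d$-regular bipartite graph, $d\ge3$, can be given signs so that the signed adjacency matrix has norm at most $2(d-1)^{1/2}$ (Marcus et al., 2015).
- A family of $s$ real polynomials of degree at most $D$ in $\nu\le s$ variables takes at most $(4eDs/\nu)^\nu$ sign patterns with no zero entry (Warren, 1968).

Put $d=\lfloor(12\epsilon)^{-2}\rfloor$, and take $\epsilon_0$ small enough that $d\ge80$. Put $r=\lfloor q/(2d)\rfloor$. Since $q\ge\epsilon^{-4}$, we have $r\ge eq^{1/2}$ and $rd\ge q/4$.

Form two disjoint vertex sets, each made of $d$ groups of size $r$. Place a perfect matching between each left group and each right group. The number of distinct $d$-regular bipartite graphs so obtained is

$$
(r!)^{d^2}\ge(r/e)^{rd^2}\ge q^{qd/8}.
$$

For each graph, choose a signed adjacency matrix $Z$ with $\|Z\|\le2d^{1/2}$, padded with zeros to size $q$. Put $R=I+3\epsilon Z$, whose eigenvalues lie in $[1/2,3/2]$.

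Suppose every such $R$ has an approximant $M=K^{-1}$ conforming to some graph with $m$ edges. Then $|M_{ij}|\le\epsilon$ where $R_{ij}=0$, and $|M_{ij}|\ge2\epsilon$ elsewhere. The bipartite graph is therefore determined by the signs of the $q^2$ non-zero numbers

$$
\{\operatorname{adj}(K)_{ij}\}^2-(3\epsilon/2)^2(\det K)^2.
$$

For a fixed graph with $m$ edges, these are polynomials of degree at most $2q$ in $m+q$ variables. They take at most $(8eq^2)^{m+q}\le q^{3(m+q)}$ sign patterns. There are at most $q^{2m}$ such graphs. Hence $5(m+q)\ge qd/8$, so $m\ge qd/80\ge cq/\epsilon^2$. ∎

*Proof of Theorem 6.* There is an $h\in(0,1)$ such that, for all large even $q$, some $3$-regular graph $H$ on $q$ vertices has at least $h|U|$ edges leaving every vertex set $U$ with $|U|\le q/2$ (Bollobás, 1988). Let $A_H$ be its adjacency matrix. Put $K=I-A_H/6$, $\Sigma=K^{-1}$ and $\eta_0=(h/136)^2$.

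Let $\lambda_i$ be the eigenvalues of $\Sigma^{1/2}M^{-1}\Sigma^{1/2}$. By hypothesis, $\sum_i\lambda_i\le q$ and

$$
\sum_i\lambda_i^{-1}=q+\operatorname{tr}\{K(M-\Sigma)\}\le q+3q\eta_0/2.
$$

Thus $\sum_i(\lambda_i-1)^2/\lambda_i\le3q\eta_0/2$. The Cauchy–Schwarz inequality gives $\sum_i|\lambda_i-1|\le q(3\eta_0/2)^{1/2}$. Since $\|K\|\le3/2$, the trace norm satisfies

$$
\|M^{-1}-K\|_*\le\tfrac32q(3\eta_0/2)^{1/2}. \tag{S5}
$$

If $G$ has treewidth $t$, its vertices can be partitioned into sets $U,V,S$ with $|S|\le t+1$, $|U|\le|V|\le2q/3$, and no edge of $G$ between $U$ and $V$ (Robertson & Seymour, 1986). If $|S|\ge q/12$ we are done. Otherwise $q/4\le|U|\le q/2$, so $H$ has $b\ge hq/4-3|S|$ edges between $U$ and $V$.

Let $Z$ be the adjacency matrix of these $b$ edges. Then $\|Z\|\le3$ and $\operatorname{tr}(ZM^{-1})=0$, so $\operatorname{tr}\{Z(M^{-1}-K)\}=b/3$. By (S5), $b\le17q\eta_0^{1/2}=hq/8$. Hence $|S|\ge hq/24$. Finally, a decomposable graph of treewidth $t$ has a clique of size $t+1$. ∎

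## S3. Proofs for Section 4

We use the following bound (Davidson & Szarek, 2001). If an $r\times p$ matrix, $r\ge p$, has independent $N(0,1/r)$ entries, then its singular values $s_i$ satisfy

$$
\operatorname{pr}\left\{\max_i|s_i-1|>(p/r)^{1/2}+x\right\}\le2e^{-rx^2/2}. \tag{S6}
$$

*Proof of Proposition 1.* *The sparse part.* Write $K=M^{-1}=A+W$ as in (1), with $A$ block diagonal and $W=\sum_a\beta_av_av_a^{\mathrm T}$. By (2), $\sum_a|\beta_a|\le2N/\epsilon$.

Let $H$ be the block-diagonal part of $k\sum_a|\beta_a|v_av_a^{\mathrm T}$. Each $v_a$ meets at most $k$ blocks, so $W\preceq H$ by the Cauchy–Schwarz inequality. Put $\Delta=A+H$, so that $\Delta\succeq K$. Since $v_a^{\mathrm T}Bv_a\le1/\delta$,

$$
\operatorname{tr}(\Delta\Sigma)=\operatorname{tr}(K\Sigma)-\operatorname{tr}(W\Sigma)+\operatorname{tr}(H\Sigma)\le N+\frac{2N}{\epsilon}\left(1+\frac k\delta\right)\le\frac{4kN}{\delta\epsilon}. \tag{S7}
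$$

Put $\bar K=K+\gamma\Delta$. This gives (b).

*The factors.* The matrix $E=M-\bar K^{-1}$ satisfies $0\preceq E\preceq M$. Write $E=Y^{\mathrm T}Y$ with column blocks $Y_i$. Let $\mathcal E_i$ be the range of $Y_i$, which has dimension at most $n$.

Put $\theta=\epsilon/4$. By (S6) and a union bound, there is an $r\times N$ matrix $\Pi$, with $r=O\{(n+\log q)/\epsilon^2\}$, such that

$$
|\langle\Pi x,\Pi y\rangle-\langle x,y\rangle|\le\theta\|x\|\|y\|\qquad(x,y\in\mathcal E_i+\mathcal E_j)
$$

for all $i,j$. Let $\Pi_i$ be the isometry in the polar decomposition of $\Pi$ restricted to $\mathcal E_i$. It differs from that restriction by at most $\theta$ in norm. Hence

$$
|\langle\Pi_ix,\Pi_jy\rangle-\langle x,y\rangle|\le\epsilon\|x\|\|y\|\qquad(x\in\mathcal E_i,\ y\in\mathcal E_j).
$$

Define $\Gamma^{\mathrm T}=(\Pi_1Y_1,\ldots,\Pi_qY_q)$, which completes (a). The diagonal blocks of $\Gamma\Gamma^{\mathrm T}$ equal those of $E$, so the diagonal blocks of $\bar M$ equal those of $\Sigma$. Also $\|Yu_i(s)\|\le1$, so $|u_i(s)^{\mathrm T}(\bar M-M)u_j(s')|\le\epsilon$. This proves (c).

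*The divergence.* Since $\bar M^{-1}\preceq\bar K$, inequalities (2) and (S7) give $\operatorname{tr}(\bar M^{-1}\Sigma)\le N+\epsilon N$. Because $\Delta$ is block diagonal,

$$
\operatorname{tr}(\Gamma^{\mathrm T}\bar K\Gamma)\le2\operatorname{tr}(\Delta E)\le2\operatorname{tr}(\Delta M)=2\operatorname{tr}(\Delta\Sigma).
$$

Therefore

$$
\log\det\bar M=-\log\det\bar K+\log\det(I_r+\Gamma^{\mathrm T}\bar K\Gamma)\le\log\det M+r\log\left(1+\frac{8kN}{\delta\epsilon r}\right).
$$

As $q\to\infty$, $r/N\to0$ uniformly in $n$. The last term is thus at most $\epsilon N$ for $q\ge q_0(k,\delta,\epsilon)$. Combining these bounds with (S4) proves (d). ∎

*Proof of Proposition 2.* The idea is to discard a few directions that matter little, and to reuse them as copies of high-degree variables. Let $R$ be $N\times N$ and put $D=\lceil\epsilon^{-2}\rceil$. If $N<D$, take $M=(1-\epsilon)R+\epsilon I$. Otherwise split the indices into $p=\lfloor N/D\rfloor$ groups, each of size between $D$ and $2D$.

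*Discarding directions.* For each group $g$, choose a vector $u_g$ supported on $g$, with entries $\pm|g|^{-1/2}$ and $u_g^{\mathrm T}Ru_g\le1$. One exists because the average of $u_g^{\mathrm T}Ru_g$ over all signs is $1$. Let $U$ have columns $u_g$. Complete it to an orthogonal matrix $(Q,U)$ in which every column is supported on one group.

Let $q_i^{\mathrm T}$ be row $i$ of $Q$, and put $\Sigma=Q^{\mathrm T}RQ$. If $x\sim N(0,R)$ and $i\in g$, then $x_i-q_i^{\mathrm T}Q^{\mathrm T}x=\pm|g|^{-1/2}u_g^{\mathrm T}x$, which has standard deviation at most $\epsilon$. So $Q\Sigma Q^{\mathrm T}$ is within $2\epsilon+\epsilon^2$ of $R$ entrywise.

Apply Theorem 2 to $\Sigma$, with $\mathcal S=\{0\}$ and contrasts $(q_i\pm q_j)/3$. These span $\mathbb R^{N-p}$ and have variance at most $1$. We obtain $M_1$ with $QM_1Q^{\mathrm T}$ within $9\epsilon/2$ of $Q\Sigma Q^{\mathrm T}$, and hence within $7\epsilon$ of $R$. With $z_i=q_i^{\mathrm T}y$, the form $y^{\mathrm T}M_1^{-1}y$ is a linear combination of at most $90N/\epsilon^2$ terms $(z_i\pm z_j)^2$.

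*Making copies.* Put $L=\lceil180N/(\epsilon^2p)\rceil=O(\epsilon^{-4})$, and introduce new coordinates $t_1,\ldots,t_p$. If $z_i$ occurs $d_i>L$ times, assign $\lceil d_i/L\rceil-1$ new coordinates to it as copies. This uses at most $\sum_id_i/L\le p$ coordinates. Redistribute the occurrences so that $z_i$ and each copy occur at most $L$ times, and call the resulting form $\Phi(y,t)$.

Join each $z_i$ and its copies in a path. Let $\Psi(y,t)$ be the sum of squared differences along these paths, plus the squares of the unused new coordinates. Then $\Psi$ vanishes exactly when $t=t(y)$, where $t(y)$ sets each copy equal to its original and each unused coordinate to zero. Moreover, $\Psi$ is a p.d. form in $t-t(y)$, and $\Phi\{y,t(y)\}=y^{\mathrm T}M_1^{-1}y$.

Block inversion in the coordinates $(y,t-t(y))$ shows that $\Phi+\lambda\Psi$ is p.d. for large $\lambda$. It also shows that, under the Gaussian law with this precision, $\operatorname{cov}(y)\to M_1$ as $\lambda\to\infty$.

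Let $M$ be the covariance of $x=Qy+\tau Ut$. Taking $\lambda$ large and then $\tau>0$ small makes $M$ p.d. and within $8\epsilon$ of $R$. Since $y=Q^{\mathrm T}x$ and $t=U^{\mathrm T}x/\tau$, each $z_i$ and each $t_l$ is a function of a single group of coordinates of $x$. A group carries at most $2D+1$ of these functions, and each appears in at most $L+2$ terms. Every row of $M^{-1}$ therefore has at most $2D\{1+(2D+1)(L+2)\}=O(\epsilon^{-8})$ non-zero entries. ∎

*Proof of Proposition 3.* Let $\hat\Sigma$ be the sample second-moment matrix. By (S6) and a union bound over at most $N^k$ index sets, with probability at least $1-1/N$,

$$
(1-\epsilon/2)\hat\Sigma_A\preceq\Sigma_A\preceq(1+\epsilon/2)\hat\Sigma_A\qquad(|A|\le k).
$$

Let $\hat M$ be given by Theorem 2 for the input $\hat\Sigma$, with $\mathcal S=\{0\}$ and the $k$-sparse contrasts normalized by $v^{\mathrm T}\hat\Sigma v=1$. Its graph has the stated size.

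On the event above, the bounds on $\hat M_A$ follow from $(1+\epsilon)/(1-\epsilon/2)\le1+2\epsilon$ and $(1-\epsilon)/(1+\epsilon/2)\ge1-2\epsilon$. By (1) and (2),

$$
\operatorname{tr}(\hat M^{-1}\Sigma)\le\operatorname{tr}(\hat M^{-1}\hat\Sigma)+\frac\epsilon2\sum_a|\beta_a|\le N.
$$

So (S3) holds for $\hat M$, and (S4) holds with $2\epsilon$ in place of $\epsilon$. This gives the divergence bound. ∎
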